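% Claude. Autonomous unpublished manuscript
\input amstex
\magnification=\magstep1
\baselineskip=13pt
\documentstyle{amsppt}
\vsize=8.7truein \CenteredTagsOnSplits \NoRunningHeads

\def\QQ{\Cal Q}
\def\UU{\frak U}

\topmatter
\title A short proof of the Barvinok--Sober\'on theorem on graph homomorphisms with multiplicities \endtitle
\abstract Barvinok and Sober\'on proved that the partition function of graph homomorphisms with prescribed multiplicities does not vanish when all weights are within $0.107/\Delta$ of $1$, where $\Delta$ is the maximum degree of the graph. They deduced that it can be approximated in quasi-polynomial time when the weights are within $0.1/\Delta$ of $1$. We give a short proof, with $1/9$ in place of $0.107$. Non-vanishing follows from a single inequality, which is proved by induction using only finite sums, products and the triangle inequality.
\endabstract
\endtopmatter

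\document

\head 1. Introduction and main results \endhead

\subhead (1.1) The partition function \endsubhead Throughout, $G=(V,E)$ is a simple graph with $n$ vertices and maximum degree $\Delta \geq 1$, and $m=(\mu_1, \ldots, \mu_k)$ is a list of positive integers with sum $n$. We write $[k]=\{1, \ldots, k\}$. A map $\phi: V \to [k]$ {\it has multiplicities} $m$ if it takes each value $i$ exactly $\mu_i$ times. There are
$$N={n! \over \mu_1! \cdots \mu_k!}$$
such maps. Let $B=\left(b^{uv}_{ij}\right)$ be a matrix of complex weights, one for each edge $\{u,v\} \in E$ and each unordered pair of possibly equal indices $i,j \in [k]$. Barvinok and Sober\'on \cite{BS16} introduced the {\it partition function of edge-colored graph homomorphisms with multiplicities},
$$\QQ_{G,m}(B)=\sum \Sb \phi:\ V \to [k] \\ \text{with multiplicities } m \endSb \ \prod_{\{u,v\} \in E} b^{uv}_{\phi(u)\phi(v)}. \tag1.1.1$$
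For example, let $b^{uv}_{ij}=a_{ij}$, where $(a_{ij})$ is the adjacency matrix of a graph $H$. Then (1.1.1) counts the homomorphisms $G \to H$ with fibers of prescribed sizes. Independent sets of a given size, colorings with given class sizes, perfect matchings and Hamiltonian cycles all arise in this way. Weights close to $1$ give soft versions of these counts, in which a violated constraint is penalized instead of being forbidden.

Our purpose is to give a simple proof of the main result of \cite{BS16}.
\bigskip
$\bullet$ Let $\gamma=0.1$ and suppose that
$$\left|b^{uv}_{ij}-1\right| \ \leq \ {\gamma \over \Delta} \quad \text{for all} \quad \{u,v\} \in E \quad \text{and} \quad i,j \in [k]. \tag1.1.2$$
Then $\QQ_{G,m}(B) \ne 0$, and for any $0<\epsilon \leq 1/2$ a deterministic algorithm approximates $\QQ_{G,m}(B)$ within relative error $\epsilon$ in $(|E|k)^{O(\ln |E|-\ln \epsilon)}$ time.
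\bigskip
Here time is the number of arithmetic operations. The answer is returned in the form $Ne^{s}$, where $s$ is within $\epsilon$ of the branch of $\ln\left(\QQ_{G,m}(B)/N\right)$ that vanishes when all weights are $1$.

The difficulty lies in showing that $\QQ_{G,m}$ has no zeros in a slightly larger polydisc than (1.1.2). The radius obtained in \cite{BS16} is $0.107/\Delta$. Theorem 2.3 below gives $1/(9\Delta)$, so any fixed $\gamma<1/9$ can be used in (1.1.2).

\subhead (1.2) The idea of the proof \endsubhead The proof in \cite{BS16}, see also Chapter 7 of \cite{Ba16}, is the only earlier one that we know. It fixes the images of some vertices and runs a descending induction on their number. The induction carries five statements about the restricted sums: non-vanishing, a bound on partial derivatives, a bound on the effect of a transposition, and two bounds on angles. Four lemmas and a two-part proposition link these statements, and the constant comes from the numerical solution of a transcendental equation.

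Our induction carries one statement. After a reduction to bijections, a restricted sum can be split according to the image of a vertex or according to the preimage of an index. We prove that in either splitting {\it the absolute values of the parts add up to at most $5/4$ times the absolute value of their sum}.

A bound of this kind for the first splitting occurs in \cite{BS16} as formula (5.4.2), where it is a consequence of the angle bounds. The new observation is that the bound, assumed for both splittings, reproduces itself. The reason is that it yields inequalities of the form
$$|x-y| \ \leq \ \kappa \left(|x|+|y|\right), \tag1.2.1$$
which, unlike bounds on angles or ratios, can simply be added up. As a result, the induction needs no angles, derivatives or logarithms. It never divides by a partition function, so it does not have to keep track of non-vanishing either.

\subhead (1.3) Earlier work \endsubhead The descending induction, the two splittings and the exchange of the images of two vertices all come from \cite{BS16}. Changing one factor of a product at a time is a device used by Barvinok for product spaces, see \cite{Ba24} and the references there. The quantity $|x-y|/(|x|+|y|)$ behind (1.2.1) is classical, and the identity by which we bound it is the one underlying Ptolemy's inequality, cf. \cite{KM82}. Lemma 4.1 is a variant of the elementary bound with the factor $\sqrt{\cos \theta}$ that was used in an early version of \cite{BS16}.

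The passage from zeros to an algorithm is Barvinok's interpolation method \cite{B16a}, applied as in \cite{BS16}. We include it in Section 2 for completeness and claim no novelty for it. For the sum over all maps, without multiplicities, see \cite{BS17}. For recent work on sampling proper colorings with prescribed class sizes, a regime outside (1.1.2), see \cite{K+26}.

\head 2. The algorithm \endhead

\subhead (2.1) Computing the Taylor coefficients \endsubhead If $k=1$, then (1.1.1) is a single product, so let $k \geq 2$. We denote by $J$ the matrix of weights that are all equal to $1$, and put
$$g(t)={1 \over N} \QQ_{G,m}\bigl(J+t(B-J)\bigr)=\sum_{j \geq 0} g_j t^j.$$
Then $g_0=1$, $\deg g \leq |E|$ and $\QQ_{G,m}(B)=Ng(1)$.

Let $U \subset V$. A uniformly random map with multiplicities $m$ extends a given map $\psi: U \to [k]$ with probability
$$p(\psi)={1 \over (n)_{|U|}} \prod_{i=1}^k (\mu_i)_{|\psi^{-1}(i)|}, \quad \text{where} \quad (x)_l=x(x-1) \cdots (x-l+1).$$
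For $F \subset E$, let $U(F)$ be the set of vertices covered by $F$. Multiplying out the products in $g(t)$ gives
$$g_j=\sum \Sb F \subset E \\ |F|=j \endSb \ \sum_{\psi:\ U(F) \to [k]} p(\psi) \prod_{\{u,v\} \in F} \left(b^{uv}_{\psi(u)\psi(v)}-1\right).$$
This sum has at most $|E|^j k^{2j}$ terms, so we can find $g_1, \ldots, g_r$ in $(|E|k)^{O(r)}$ time.

Near $t=0$, write $f(t)=\ln g(t)=\sum_{j \geq 1} f_j t^j$. Comparing coefficients in $g'=f'g$, we get
$$f_j=g_j-{1 \over j}\sum_{i=1}^{j-1} i f_i g_{j-i},$$
which yields $f_1, \ldots, f_r$ in $O(r^2)$ further operations. The algorithm returns $Ne^s$ with $s=f_1+\ldots+f_r$.

\proclaim{(2.2) Lemma} If $g$ has no zeros in the disc $|t| \leq \beta$, where $\beta>1$, then
$$\left|f(1)-\sum_{j=1}^r f_j\right| \ \leq \ {|E| \over \beta^r(\beta-1)}.$$
\endproclaim
\demo{Proof} We have $g(t)=\prod_{l=1}^d (1-\lambda_l t)$ with $d \leq |E|$ and $|\lambda_l|<1/\beta$. Hence the series of $f(t)=\sum_l \ln(1-\lambda_l t)$ converges at $t=1$, and its coefficients $f_j=-j^{-1}\sum_l \lambda_l^j$ satisfy $|f_j| \leq |E|\beta^{-j}$. Summing over $j>r$ gives the bound. \qed
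\enddemo

The required disc is supplied by the following theorem.

\proclaim{(2.3) Theorem} Let $\alpha=1/9$, let $G$ and $m$ be as in Section 1.1, and let $Z=\left(z^{uv}_{ij}\right)$ be a matrix of complex weights such that
$$\left|z^{uv}_{ij}-1\right| \ \leq \ {\alpha \over \Delta} \quad \text{for all} \quad \{u,v\} \in E \quad \text{and} \quad i,j \in [k]. \tag2.3.1$$
Then $\QQ_{G,m}(Z) \ne 0$.
\endproclaim

If $B$ satisfies (1.1.2), then $J+t(B-J)$ satisfies (2.3.1) for $|t| \leq \alpha/\gamma$. Thus Lemma 2.2 applies with $\beta=10/9$, and some $r=O(\ln |E|-\ln \epsilon)$ makes the error smaller than $\epsilon$. So the main result follows from Theorem 2.3, to which we now turn.

\head 3. Expansions along rows and columns \endhead

\subhead (3.1) Reduction to bijections \endsubhead Fix a map $\pi: [n] \to [k]$ that takes each value $i$ exactly $\mu_i$ times. Every map $V \to [k]$ with multiplicities $m$ equals $\pi \circ \phi$ for exactly $\mu_1! \cdots \mu_k!$ bijections $\phi: V \to [n]$. Therefore
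$$\mu_1! \cdots \mu_k!\ \QQ_{G,m}(Z)=\QQ_{G,(1, \ldots, 1)}(\widehat{Z}), \quad \text{where} \quad \widehat{z}^{uv}_{ij}=z^{uv}_{\pi(i)\pi(j)}.$$
The matrix $\widehat{Z}$ inherits (2.3.1). From now on we therefore assume that $k=n$ and $m=(1, \ldots, 1)$, and we denote by $\UU$ the set of all matrices satisfying (2.3.1).

\subhead (3.2) Restricted sums \endsubhead We view $V \times [n]$ as a square board of {\it cells}. A {\it line} is either a row $\{v\} \times [n]$ or a column $V \times \{i\}$. We identify a bijection $\phi$ with the set of cells $(v, \phi(v))$. Thus bijections are the sets that have exactly one cell in every line.

For an arbitrary set $S$ of cells, let
$$\QQ_S(Z)=\sum_{\phi \supset S} \ \prod_{\{u,v\} \in E} z^{uv}_{\phi(u)\phi(v)},$$
where $\phi$ ranges over the bijections containing $S$. In particular, $\QQ_{\emptyset}=\QQ_{G,m}$, and $\QQ_S=0$ if two cells of $S$ share a line. We abbreviate $S \cup \{c\}$ to $S+c$. For every set $S$ and every line $L$, we have
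$$\QQ_S(Z)=\sum_{c \in L} \QQ_{S+c}(Z). \tag3.2.1$$

\head 4. An inequality in the complex plane \endhead

Numbers that are pairwise close in the sense of (1.2.1) add up with little cancellation.

\proclaim{(4.1) Lemma} Let $x_1, \ldots, x_l$ be complex numbers such that
$$|x_i-x_j| \ \leq \ {5 \over 12}\left(|x_i|+|x_j|\right) \quad \text{for all} \quad i,j.$$
Then
$$|x_1|+\ldots+|x_l| \ \leq \ {5 \over 4}\left|x_1+\ldots+x_l\right|.$$
\endproclaim
\demo{Proof} With $\kappa=5/12$, we have
$$\aligned 2\Re \left(x_i \overline{x_j}\right) &= |x_i|^2+|x_j|^2-|x_i-x_j|^2 \\ &\geq \left({1 \over 2}-\kappa^2\right)\left(|x_i|+|x_j|\right)^2 \ \geq \ 2\left(1-2\kappa^2\right)|x_i||x_j|. \endaligned \tag4.1.1$$
Summing over all $i$ and $j$ gives $\left|\sum x_i\right|^2 \geq (1-2\kappa^2)\left(\sum |x_i|\right)^2$. Finally, $1-2\kappa^2=47/72>16/25$. \qed
\enddemo

\head 5. Proof of Theorem 2.3 \endhead

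We prove that for every set $S$ of cells, every line $L$ and every $Z \in \UU$,
$$\sum_{c \in L} \left|\QQ_{S+c}(Z)\right| \ \leq \ {5 \over 4}\left|\QQ_S(Z)\right|. \tag5.1$$
This implies the theorem. Indeed, starting from $S=\emptyset$ and adding the cells of some bijection $\phi$ one by one, we get $|\QQ_{\phi}(Z)| \leq (5/4)^n |\QQ_{\emptyset}(Z)|$, while $\QQ_{\phi}(Z)$ is a product of non-zero weights.

We use descending induction on $|S|$. If $|S| \geq n$, then at most one bijection contains $S$, so at most one term of (3.2.1) is non-zero and (5.1) holds.

Now fix $S$, $L$ and $Z$, and assume (5.1) for all larger sets, all lines and all matrices in $\UU$. We omit the argument of $\QQ$ when it is $Z$. By Lemma 4.1, applied to the non-zero terms of (3.2.1), it suffices to show that
$$\left|\QQ_{S+a}-\QQ_{S+b}\right| \ \leq \ {5 \over 12}\left(\left|\QQ_{S+a}\right|+\left|\QQ_{S+b}\right|\right) \tag5.2$$
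for any distinct cells $a,b \in L$ such that $\QQ_{S+a} \ne 0$ and $\QQ_{S+b} \ne 0$.

\medskip
{\it Step 1: pairing the terms.} Let $L_a$ and $L_b$ be the lines perpendicular to $L$ through $a$ and $b$ respectively. Each line $M \ne L$ parallel to $L$ meets $L_b$ in a cell $a_M$ and meets $L_a$ in a cell $b_M$. Thus $\{a,a_M\}$ and $\{b,b_M\}$ are the two diagonals of a rectangle:
$$\matrix & L_a & L_b \\ L & a & b \\ M & b_M & a_M \endmatrix$$
(the picture is transposed if $L$ is a column). No corner of the rectangle belongs to $S$, since otherwise $S+a$ or $S+b$ would have two cells in a line. We expand $\QQ_{S+a}$ along $L_b$ and $\QQ_{S+b}$ along $L_a$ by (3.2.1). As $\QQ_{S+a+b}=0$, this gives
$$\QQ_{S+a}=\sum_M \QQ_{S+a+a_M} \quad \text{and} \quad \QQ_{S+b}=\sum_M \QQ_{S+b+b_M}. \tag5.3$$

\medskip
{\it Step 2: comparing the terms of a pair.} Fix $M$, and let $u,v \in V$ index the two rows of the rectangle. Let $Z_0 \in \UU$ be obtained from $Z$ by setting to $1$ all weights on the edges that contain $u$ or $v$. There are at most $2\Delta$ such edges.

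Exchanging one diagonal of the rectangle for the other is a one-to-one correspondence between the bijections containing $S+a+a_M$ and those containing $S+b+b_M$. It changes only the images of $u$ and $v$, on which the weight of a bijection under $Z_0$ does not depend. Hence
$$\QQ_{S+a+a_M}(Z_0)=\QQ_{S+b+b_M}(Z_0).$$
Denote this common value by $R$, and let $T$ be either of the two sets $S+a+a_M$ and $S+b+b_M$.

We return from $Z_0$ to $Z$ by restoring the weights of one edge at a time. Suppose that restoring an edge, say $\{u,w\}$, turns $X \in \UU$ into $X' \in \UU$. The set $T$ contains a cell $(u,i)$ in the row of $u$, so
$$\QQ_T(X')-\QQ_T(X)=\sum_{j=1}^n \left(z^{uw}_{ij}-1\right)\QQ_{T+(w,j)}(X).$$
By (2.3.1) and the induction hypothesis for the set $T$, the row of $w$ and the matrix $X$, the right hand side is at most $(5\alpha/4\Delta)\left|\QQ_T(X)\right|$ in absolute value. So each restored edge multiplies $\QQ_T$ by a factor within $5\alpha/(4\Delta)$ of $1$. The product of these factors differs from $1$ by at most
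$$\left(1+{5\alpha \over 4\Delta}\right)^{2\Delta}-1 \ \leq \ e^{5\alpha/2}-1 \ = \ e^{5/18}-1 \ < \ {1 \over 3}.$$
Thus the numbers $x_M=\QQ_{S+a+a_M}$ and $y_M=\QQ_{S+b+b_M}$ can be written as
$$x_M=(1+\xi)R \quad \text{and} \quad y_M=(1+\eta)R, \quad \text{where} \quad |\xi|, |\eta| \leq {1 \over 3}.$$
Since $x_M-y_M=\xi y_M-\eta x_M$, we conclude that
$$|x_M-y_M| \ \leq \ {1 \over 3}\left(|x_M|+|y_M|\right). \tag5.4$$

\medskip
{\it Step 3: adding up.} We sum (5.4) over $M$ and use (5.3). We then apply the induction hypothesis to $S+a$ with the line $L_b$, and to $S+b$ with the line $L_a$:
$$\left|\QQ_{S+a}-\QQ_{S+b}\right| \ \leq \ {1 \over 3}\sum_M \left(|x_M|+|y_M|\right) \ \leq \ {1 \over 3} \cdot {5 \over 4}\left(\left|\QQ_{S+a}\right|+\left|\QQ_{S+b}\right|\right).$$
This is (5.2), and the proof is complete. \qed

\remark{(5.5) Remark} One geometric fact improves the constant further. Bukh's lemma (Lemma 4.1 of \cite{BS16}) states that non-zero complex numbers with pairwise angles at most $\theta<2\pi/3$ satisfy $\left|\sum x_i\right| \geq \cos(\theta/2) \sum |x_i|$. For $\kappa=3/5$, inequality (4.1.1) bounds the pairwise angles by $\theta=\arccos(7/25)$, for which $\cos(\theta/2)=4/5$. So our Lemma 4.1 remains true with $3/5$ in place of $5/12$, and $1/3$ can be replaced by $12/25$ in Steps 2 and 3. The only condition on $\alpha$ is then $e^{5\alpha/2} \leq 37/25$. Hence Theorem 2.3 holds with $\alpha=0.156$, and the algorithm works with $\gamma=0.15$.
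\endremark

\Refs
\widestnumber\key{KM82}

\ref \key{Ba16} \by A. Barvinok \book Combinatorics and Complexity of Partition Functions \bookinfo Algorithms and Combinatorics, 30 \publ Springer \yr 2016 \endref

\ref \key{B16a} \by A. Barvinok \paper Computing the permanent of (some) complex matrices \jour Foundations of Computational Mathematics \vol 16 \yr 2016 \pages 329--342 \endref

\ref \key{Ba24} \by A. Barvinok \paper On the zeros of partition functions with multi-spin interactions \paperinfo arXiv:2406.04179 \yr 2024 \endref

\ref \key{BS16} \by A. Barvinok and P. Sober\'on \paper Computing the partition function for graph homomorphisms with multiplicities \jour Journal of Combinatorial Theory, Series A \vol 137 \yr 2016 \pages 1--26 \finalinfo arXiv:1410.1842 \endref

\ref \key{BS17} \by A. Barvinok and P. Sober\'on \paper Computing the partition function for graph homomorphisms \jour Combinatorica \vol 37 \yr 2017 \pages 633--650 \endref

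\ref \key{KM82} \by M.S. Klamkin and A. Meir \paper Ptolemy's inequality, chordal metric, multiplicative metric \jour Pacific Journal of Mathematics \vol 101 \yr 1982 \pages 389--392 \endref

\ref \key{K+26} \by A. Kuchukova, W. Perkins and X. Povill \paper Sampling colorings with fixed color class sizes \paperinfo arXiv:2603.08259 \yr 2026 \endref

\endRefs

\enddocument
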